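\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Cset}{\mathbb{C}}
\newcommand{\Qset}{\mathbb{Q}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\la}{\lambda}
\newcommand{\pd}{\partial}

\begin{document}

\title[Integrable Heisenberg Hamiltonians]{Integrable Heisenberg Hamiltonians:\\ a converse to Gaudin's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find all couplings for which the Heisenberg Hamiltonian $\sum c_{ij}\,S_i\cdot S_j$ of $n$ spins of arbitrary lengths is integrable, classically or quantum mechanically, with no restriction on the degrees of the integrals. They are obtained by substitution from Gaudin Hamiltonians and from exceptional Hamiltonians of four spins, which have an integral of degree four. We also prove that the classical Heisenberg model on a graph, with any fixed spin lengths, has a complete set of commuting rational integrals if and only if the graph has no induced path on four vertices.
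\end{abstract}

\maketitle

\section{Introduction}\label{se1}

Few many-body systems stay integrable when their couplings are varied, and the best known of them is the magnet found by Gaudin \cite{Gau}. It also plays a role in the theory of special functions. The symmetries of the generic superintegrable system on the sphere and of its discrete analogs form representations of the Kohno-Drinfeld Lie algebra, and commuting families of symmetries produce bases of multivariate orthogonal polynomials \cite{I1,IX}. Iliev \cite{I2} diagonalized the Gaudin operators in the representation attached to the multinomial distribution; see \cite{I3} for other distributions. These works lead to a basic question: which linear combinations of the symmetries belong to an integrable system? This paper answers the question for the representations that come from spins.

Recall that the Kohno-Drinfeld Lie algebra has generators $L_{i,j}=L_{j,i}$, $1\le i\ne j\le n$, and relations
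\begin{equation}\label{1.1}
[L_{i,j},L_{k,l}]=0,\qquad [L_{i,j},L_{i,k}+L_{j,k}]=0\qquad\text{for distinct indices.}
\end{equation}
In the multinomial representation, every combination $\sum c_{ij}L_{i,j}$ describes independent particles, so its diagonalization is a one-particle problem. The representation attached to the Dirichlet distribution is interacting. In it, $L_{i,j}$ is essentially the scalar product of two $\mathfrak{sl}_2$ spins, and we are led to the general isotropic Heisenberg Hamiltonian
\begin{equation}\label{1.2}
H(c)=\sum_{1\le i<j\le n}c_{ij}\,S_i\cdot S_j .
\end{equation}
Two sources of integrable couplings $c=(c_{ij})$ are well known.
\begin{enumerate}[(i)]
\item The \emph{Gaudin couplings}
\begin{equation}\label{1.3}
c_{ij}=\frac{\zeta_i-\zeta_j}{\al_i-\al_j},\qquad \al_1,\dots,\al_n\text{ distinct}.
\end{equation}
\item \emph{Substitution}: one spin of an integrable system is replaced by the total spin of another integrable system, and the two Hamiltonians are added. The Jucys-Murphy elements arise in this way.
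\end{enumerate}
Aguirre, Felder and Veselov \cite{AFV} showed that the abelian subalgebras of maximal dimension in the span of the $L_{i,j}$ are parametrized by $\overline{\mathcal M}_{0,n+1}$. Their elements are the Hamiltonians produced by (i) and (ii). This describes integrability by means of integrals that are linear in the $L_{i,j}$, and it leaves open whether integrals of higher degree give anything else. Our main result, Theorem~\ref{th4.1}, states that there is exactly one further source.
\begin{enumerate}[(i)]\setcounter{enumi}{2}
\item The \emph{exceptional couplings} of four spins. Up to relabeling, these are the couplings in which $c_{12},c_{13},c_{23}$ are distinct and one of the following holds:
\begin{subequations}\label{1.4}
\begin{align}
c_{i4}&=c_{jk}&&\text{whenever }\{i,j,k\}=\{1,2,3\},\label{1.4a}\\
2c_{i4}&=c_{ij}+c_{ik}&&\text{whenever }\{i,j,k\}=\{1,2,3\}.\label{1.4b}
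\end{align}
\end{subequations}
\end{enumerate}
Thus, for every $n$, the Hamiltonian \eqref{1.2} is integrable if and only if it is built from (i) and (iii) by means of (ii), and the answer is the same in classical and in quantum mechanics. In this statement the spin lengths are variables, so it is also a statement about almost all fixed lengths. For the Heisenberg model on a graph we can treat every choice of lengths, including equal ones. Theorem~\ref{th4.2} shows, in particular, that the classical open chain with $n\ge4$ spins and the classical ring with $n\geq5$ spins are never integrable by rational integrals.

To our knowledge, the earlier converse results restrict either the integrals or the type of integrability. Besides \cite{AFV}, the closest is the work of Steinigeweg and Schmidt \cite{SS}, who found the spin graphs having a complete set of integrals of the form \eqref{1.2}. Condition \eqref{1.3} is also Manakov's condition for a top on $SO(n)$. Its necessity for \emph{algebraic} complete integrability, under nondegeneracy assumptions, is due to Adler and van Moerbeke \cite{AvM} and Haine \cite{Ha}. For spins of length zero, \eqref{1.4a} reduces to two uncoupled Euler tops on $\mathfrak{so}(4)$, and \eqref{1.4b} appears to reduce to a partially integrable case of Bogoyavlensky \cite{Bo}. We do not know of an earlier proof that \eqref{1.4} is integrable for arbitrary lengths or in the quantum case. Our obstructions come from the theory of Morales-Ruiz and Ramis \cite{MR,Mo}, as extended by Ayoul and Zung \cite{AZ}. They are combined by means of a sum rule for exponents, an idea used for homogeneous potentials by Maciejewski and Przybylska \cite{MP}.

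Section~\ref{se2} contains the definitions and describes a symmetry that puts the total spin on the same footing as the other spins. In Section~\ref{se3} we study two cubic invariants of the couplings and derive necessary conditions for integrability from explicit rational solutions. The main theorems are stated and proved in Section~\ref{se4}.

\section{Heisenberg Hamiltonians}\label{se2}

\subsection{Representations of the Kohno-Drinfeld algebra on spins}
Let $S_1,\dots,S_n$ be vectors in $\Cset^3$ with Poisson brackets $\{S_i^a,S_j^b\}=\delta_{ij}\epsilon_{abc}S_i^c$. The dot and cross products are complex bilinear, and $G=SO(3,\Cset)$ acts by simultaneous rotations. We use the same letters for the generators of $\cU=U(\mathfrak{sl}_2)^{\otimes n}$, whose commutators are given by the same formula. The elements $S_i\cdot S_j$ satisfy \eqref{1.1}. If the $i$th copy of $\mathfrak{sl}_2$ acts by $x_i$, $2x_i\pd_i+\kappa_i$ and $-x_i\pd_i^2-\kappa_i\pd_i$, then $2S_i\cdot S_j+\kappa_i\kappa_j/2$ becomes
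\begin{equation}\label{2.1}
L_{i,j}=x_ix_j(\pd_i-\pd_j)^2+(\kappa_ix_j-\kappa_jx_i)(\pd_i-\pd_j).
\end{equation}
This is the representation attached to the Dirichlet distribution with parameters $\kappa_1,\dots,\kappa_n$.

The couplings $c_{ij}=c_{ji}$ are arbitrary complex numbers.

\begin{Definition}\label{de2.1}
We call $H(c)$ \emph{classically integrable} if there are $2n$ algebraically independent rational functions on $(\Cset^3)^n$ that Poisson commute with each other and with $H(c)$. We call it \emph{quantum integrable} if there are $2n$ algebraically independent elements of $\cU$ that commute with each other and with $H(c)$.
\end{Definition}

The number $2n$ accounts for the $n$ Casimir elements $S_i\cdot S_i$ and for $n$ integrals on each symplectic leaf. The integrals are not required to be invariant under $G$.

A set $C\subset\{1,\dots,n\}$ with $2\le|C|\le n-1$ is a \emph{cluster} if, for each $j\notin C$, the coupling $c_{ij}$ is the same for all $i\in C$. In this case
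\begin{equation}\label{2.2}
H(c)=H(c')+H(c''),
\end{equation}
where $c'$ is the restriction of $c$ to $C$, and $c''$ couples the spins outside $C$ to each other and to $S_C=\sum_{i\in C}S_i$. Note that $c''$ is also a restriction of $c$, namely to the complement of $C$ together with one element of $C$.

\begin{Definition}\label{de2.2}
A coupling is \emph{admissible} if it is a Gaudin coupling \eqref{1.3}, or an exceptional coupling \eqref{1.4}, or, recursively, if it has a cluster for which $c'$ and $c''$ are admissible.
\end{Definition}

\subsection{The total spin as an additional spin}\label{ss2.2}
Put $I=\{0,1,\dots,n\}$, $S_0=-(S_1+\dots+S_n)$ and $c_{0i}=0$. The phase space becomes $\Sigma=\{(S_i)_{i\in I}:\sum_{i\in I}S_i=0\}$, and the equations of motion are
\begin{equation}\label{2.3}
\dot S_i=B_i\times S_i,\qquad B_i=\sum_{j\in I\setminus\{i\}}c_{ij}S_j,\qquad i\in I.
\end{equation}
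These equations define a vector field on $\Sigma$ for any symmetric array $(c_{ij})_{i\ne j\in I}$. We say that the arrays $c_{ij}$ and $c_{ij}+\la_i+\la_j$ are \emph{equivalent}. Passing from the first to the second adds $\sum_j\la_jS_j-2\la_iS_i$ to $B_i$. This changes the vector field by an infinitesimal rotation of the whole configuration. Hence \emph{equivalent arrays induce the same vector field on $G$-invariant functions}. The corresponding Hamiltonians differ by $\sum_{i\in I}\la_i\,S_i\cdot S_i$.

The algebra $\cU^G$ is the quantum Hamiltonian reduction of $U(\mathfrak{sl}_2)^{\otimes(n+1)}$ by the diagonal action. Therefore the permutations of $I$ act on $\cU^G$, preserving its filtration and permuting the elements $S_i\cdot S_j$, $i,j\in I$. The elements $S_i\cdot S_i$, $i\in I$, are central in $\cU^G$.

\subsection*{Notations}
We will often single out a set $Q\subset I$ of four indices, which may contain $0$, and rename its elements $1,2,3,4$. In this situation $(i,j,k)$ denotes a cyclic permutation of $(1,2,3)$, and $\sum_i$ is the sum over these three permutations. For $l\in Q$ let $\chi_0(l)=1$, and let $\chi_i(l)$ be $1$ if $l\in\{i,4\}$ and $-1$ otherwise. Then $\chi_i\chi_j=\chi_k$. We set
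\begin{equation}\label{2.4}
Y_m=\frac12\sum_{l\in Q}\chi_m(l)S_l\quad(0\le m\le3),\qquad\text{so that}\qquad S_l=\frac12\sum_{m=0}^3\chi_m(l)Y_m .
\end{equation}
The Klein four-group of permutations of $Q$ fixes $Y_0$ and changes an even number of signs in $(Y_1,Y_2,Y_3)$.

An array is \emph{balanced on $Q$} if $c_{i4}=c_{jk}$ for all $i$. An equivalence changes $c_{i4}-c_{jk}$ by $\sum_l\chi_i(l)\la_l$, so every array is equivalent to a balanced one. For a balanced array and $y\notin Q$ we write
\begin{equation}\label{2.5}
a_i=c_{i4},\qquad d_i=a_j-a_k,\qquad D=d_1d_2d_3,\qquad \be_m=\frac12\sum_{l\in Q}\chi_m(l)c_{ly}.
\end{equation}
When $D\neq0$ we define the \emph{exponent} $\rho$ of $y$ relative to $Q$, up to sign, by
\begin{equation}\label{2.6}
\rho^2=-\frac1D\sum_id_i\be_i^2 .
\end{equation}

\section{Algebraic properties of the couplings and conditions for integrability}\label{se3}

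For four indices put $u_i=c_{i4}+c_{jk}$ and
\[
\Delta(1,2,3,4)=(u_1-u_2)(u_2-u_3)(u_3-u_1).
\]
This cubic is alternating in the four indices and is unchanged by equivalence. The same is therefore true of
\begin{equation}\label{3.1}
\Phi(i_0,\dots,i_4)=\sum_{m=0}^4(-1)^m\Delta(i_0,\dots,\widehat{i_m},\dots,i_4).
\end{equation}
When the sign is irrelevant, we write $\Delta(Q)$ and $\Phi(R)$ for sets of four and five indices.

\begin{Lemma}\label{le3.1}
If $c_{ly}=0$ for $l\in Q$, then $\Phi(y,1,2,3,4)=-2\phi(1,2,3,4)$, where
\begin{equation}\label{3.2}
\phi(1,2,3,4)=\sum_ic_{i4}c_{jk}(u_j-u_k)=\sum_i(c_{ki}-c_{ij})(c_{j4}c_{k4}+c_{jk}c_{i4}).
\end{equation}
If the array is balanced on $Q$ and $D\ne0$, then
\begin{equation}\label{3.3}
\Phi(y,1,2,3,4)=\tfrac12\,\Delta(1,2,3,4)\,(1-\rho^2).
\end{equation}
\end{Lemma}

\begin{proof}
Suppose that $c_{ly}=0$ and put $v_i=c_{i4}-c_{jk}$. The first term in \eqref{3.1} is $-\sum_iu_i^2(u_j-u_k)$. The last term is $\sum_iw_i^2(w_j-w_k)$ with $w_i=c_{jk}=(u_i-v_i)/2$. The other three are obtained from the last by the Klein group, which fixes the $u_i$ and changes an even number of signs of the $v_i$. These four terms add up to $\frac12\sum_i(u_i^2+v_i^2)(u_j-u_k)$. Hence
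\[
\Phi=-\frac12\sum_i(u_i^2-v_i^2)(u_j-u_k)=-2\phi .
\]
A balanced array is brought to the form $c_{ly}=0$ by taking $\la_l=-c_{ly}$. After this, $u_j-u_k=2d_i$ and $v_i=-2\be_i$. Thus $\Delta=8D$ and $\Phi=4D+4\sum_id_i\be_i^2$, which is \eqref{3.3}.
\end{proof}

We call a set $R=Q\cup\{x\}$ of five indices \emph{exceptional with apex $x$} if $\Delta(Q)\neq0$ and the array is equivalent to one that is balanced on $Q$ and has $c_{lx}$ independent of $l\in Q$. For a balanced array, the last condition means that $\be_1=\be_2=\be_3=0$ for the index $x$. For $n=4$, the set $I$ is exceptional with apex $0$ exactly in case \eqref{1.4a}. Taking $\la_l=-c_{l4}$, we see that it is exceptional with apex $4$ exactly in case \eqref{1.4b}. So the two exceptional families are interchanged by a permutation of $I$.

For an exceptional set, \eqref{3.3} gives $\Delta(Q)=2\Phi(x,Q)$. The four other terms in \eqref{3.1} are equal by symmetry, so each is $-\Phi(x,Q)/4$. Therefore
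\begin{equation}\label{3.4}
\Delta\ne0\text{ on every four-element subset of an exceptional set.}
\end{equation}
We say that $y\notin R$ is a \emph{twin} of $l\in R$ if $c_{ym}-c_{lm}$ is independent of $m\in R\setminus\{l\}$. This property is preserved by equivalence. Note that
\begin{equation}\label{3.5}
c_{ym}-c_{lm}=c_{ym'}-c_{lm'}\quad\Longrightarrow\quad\Delta(y,l,m,m')=0 .
\end{equation}

Formula \eqref{1.3} expresses the $c_{ij}$ as the slopes of the lines joining $n$ points in a plane. The relations among such slopes were studied by Martin \cite{Ma}, and Enkosky \cite{En} showed that the cubics $\phi$ define the slope variety as a set. We need the following version of this fact.

\begin{Lemma}\label{le3.2}
Suppose that $n\geq3$, that $c$ has no cluster, and that $\phi$ vanishes on all four-element subsets of $\{1,\dots,n\}$. Then $c$ is a Gaudin coupling.
\end{Lemma}

\begin{proof}
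If $c_{13}=c_{23}$, then \eqref{3.2} factors as
\begin{equation}\label{3.6}
\phi(1,2,3,4)=(c_{13}-c_{12})(c_{24}-c_{14})(c_{34}-c_{13}).
\end{equation}
We claim that some three spins have three distinct couplings. If not, a theorem of Gallai \cite{Gal} partitions the spins into at least two parts so that any two parts are joined by a single coupling, and at most two values occur between the parts. As there is no cluster, the parts are singletons, and $c$ is described by a graph. By a theorem of Seinsche \cite{Se}, a graph on at least two vertices with no induced path on four vertices is disconnected or has a disconnected complement. Either case gives a cluster. So there is an induced path, which we label $1,3,2,4$. Then \eqref{3.6} is nonzero, a contradiction.

A \emph{drawing} of a set $J$ of spins is a family of points $P_j\in\Cset^2$, $j\in J$, not all on one line, such that $P_i-P_j\in\Cset\cdot(1,c_{ij})$. Three spins with distinct couplings have a drawing, unique up to translation and scaling, in which $P_j-P_k=(c_{ki}-c_{ij})(1,c_{jk})$. Given a fourth spin, draw the line of slope $c_{i4}$ through $P_i$ for $i=1,2,3$. The determinant of the equations of these lines is, up to sign, the second sum in \eqref{3.2}. So the lines have a common point in the projective plane.

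Let $J$ be a maximal set having a drawing, and let $y\notin J$. Let $\ell_j$ be the line of slope $c_{jy}$ through $P_j$. Choose noncollinear points $P_1,P_2,P_3$, labeled so that $\ell_1\neq\ell_2$ and $\ell_1\ne\ell_3$, and let $O$ be the common point of $\ell_1,\ell_2,\ell_3$. We show that $O\in\ell_j$ for all $j\in J$.

If $P_j\ne P_1$, then one of the triples $(1,2,j)$, $(1,3,j)$ is noncollinear, and the assertion follows. If $P_j=P_1$ and $\ell_2\ne\ell_3$, we use the triple $(j,2,3)$. In the remaining case, $c_{j2}=c_{12}$, $c_{j3}=c_{13}$ and $c_{2y}=c_{3y}=c_{23}$. If $\ell_j\neq\ell_1$, then \eqref{3.6} for $(1,j,2,y)$ and $(1,j,3,y)$ gives $c_{12}=c_{1j}=c_{13}$, which is false. Hence $\ell_j=\ell_1$ contains $O$.

By the maximality of $J$, the point $O$ is at infinity, so $c_{jy}$ is independent of $j\in J$. Since $J$ cannot be a cluster, it contains all the spins. Two or more spins drawn at the same point would also give a cluster. Thus the points $P_j=(\al_j,\zeta_j)$ are distinct, and \eqref{1.3} follows.
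\end{proof}

We use the Morales-Ramis theorem in its algebraic form \cite{MR,Mo}. Consider a Hamiltonian on a smooth symplectic algebraic variety of dimension $2m$ which has $m$ independent commuting rational first integrals. Let $\Gamma$ be an invariant algebraic curve that does not consist of equilibria. Then the differential Galois group over $\Cset(\Gamma)$ of the variational equation along $\Gamma$ is \emph{virtually abelian}, that is, its identity component is abelian. The identity component is not changed by a finite extension of the base field.

\begin{Lemma}\label{le3.3}
Suppose that $H(c)$ is classically integrable and $n\geq4$. Let $S(t)$ be a solution of \eqref{2.3} on $\Sigma$, for $c$ or for an equivalent array, which is rational in $t$. Assume that $S_y(t)\equiv0$ for some $y\in I$ and that, for some $Q$, the triple product $Y_1\cdot(Y_2\times Y_3)$ is not constant along it. Then the Galois group over $\Cset(t)$ of
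\begin{equation}\label{3.7}
\dot\xi=B_y(t)\times\xi
\end{equation}
is virtually abelian.
\end{Lemma}

\begin{proof}
We first pass to invariant integrals. Let $K=\Cset(\Sigma)$, let $X$ be the vector field of $H(c)$, and let $\cF\subset K$ be the field of all its rational first integrals. The Poisson bracket is a skew form on the $K$-vector space of rational $1$-forms. Its kernel $N$ is spanned by the $d(S_i\cdot S_i)$, $1\le i\le n$. Let $W$ be the span of $d\cF$. By assumption, $W$ contains an isotropic subspace of the maximal dimension $2n$. Hence
\begin{equation}\label{3.8}
W^\perp\subset W.
\end{equation}
Let $E\subset W$ be spanned by the differentials of the components of $S_0$. Then $V=E^\perp$ is the span of $dK^G$.

The span of $d\cF^G$ is $W'=W\cap V$. This is Rosenlicht's theorem for the action of $G$ on $\cF$. Indeed, let $f$ be the map whose components form a transcendence basis of $\cF$. The Chow coordinates of the variety $\overline{f(G\cdot S)}$ are functions of $S$ belonging to $\cF^G$. At a generic point, a vector tangent to their common level set lies in $\ker df+T_S(G\cdot S)$, so it is annihilated by $W\cap V$.

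Both $W$ and $V$ contain $N$. So $W'^\perp=W^\perp+E+N\subset W$, and
\begin{equation}\label{3.9}
W'^\perp\cap V\subset W'.
\end{equation}
Let $f_1,\dots,f_q$ be a transcendence basis of $\cF^G$. The matrix $\Pi=(\{f_i,f_j\})$ has entries in $\cF^G$. For $\gamma\in(\cF^G)^q$ with $\Pi\gamma=0$, the derivation $Z_\gamma=\sum\gamma_i\{\cdot,f_i\}$ of $K^G$ annihilates $\cF^G$ and commutes with $X$.

These derivations span all derivations $Z$ of $K^G$ that annihilate $\cF^G$. To see this, regard $Z$ as a functional on $V$ vanishing on $W'$. By \eqref{3.9} it vanishes on the kernel $V^\perp\cap V$ of the form on $V$. Hence it is the pairing with an element of $W'^\perp\cap V\subset W'$, as required.

The $Z_\gamma$ also commute with each other. Up to sign, $[Z_\gamma,Z_{\gamma'}]$ is the vector field corresponding to the $1$-form $\gamma^t(d\Pi)\gamma'$. This form is zero, as we see by differentiating $\gamma^t\Pi\gamma'=0$.

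Now let $U\subset\Sigma$ be the affine open set where $Y_1\cdot(Y_2\times Y_3)\neq0$. The group $G$ acts freely on $U$, and $M=U/G$ is a smooth variety with function field $K^G$. Following \cite{AZ}, lift $X$ from $M$ to a Hamiltonian vector field on $T^*M$. The $f_i$, together with a basis of the $Z_\gamma$ viewed as functions on $T^*M$, are $\dim M$ independent commuting integrals of the lift. Apply the Morales-Ramis theorem to the image of $S(t)$ in the zero section. It follows that the variational equation of $X$ on $M$ along this curve has a virtually abelian Galois group.

By Section~\ref{ss2.2}, this equation is the variational equation of \eqref{2.3} along $S(t)$ modulo the vectors tangent to $G$-orbits. Since $S_y=0$, the surjective map $\delta S\mapsto\delta S_y$ annihilates these vectors, and it carries the variational equation to \eqref{3.7}. So \eqref{3.7} is a quotient of an equation with virtually abelian Galois group.
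\end{proof}

\begin{Lemma}\label{le3.4}
Let $p,w\in\Cset^3$ and $p\cdot p=-\varrho^2$. Suppose that the equation $d\xi/dz=(p/z+w)\times\xi$ has a virtually abelian Galois group over $\Cset(z)$.
\begin{enumerate}[\rm(a)]
\item If $w\cdot w=0$ and $p\cdot w\ne0$, then $2\varrho$ is an odd integer.
\item If $\varrho=1$ and $\nu_\pm$ are nonzero vectors with $p\times\nu_\pm=\pm\nu_\pm$, then $w\cdot\nu_-=0$ or $w\in\Cset\nu_+$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) Identify $(\Cset^3,\times)$ with $\mathfrak{sl}_2$ and pass to the two-dimensional representation. This changes the Galois group by at most a finite kernel. In a suitable basis the equation is
\[
z\frac{d\psi}{dz}=\begin{pmatrix}p_1&p_2\\p_3+z&-p_1\end{pmatrix}\psi,\qquad p_2\ne0,\qquad p_1^2+p_2p_3=\varrho^2/4.
\]
Hence $(z\,d/dz)^2\psi_1=(\varrho^2/4+p_2z)\psi_1$. In the variable $2\sqrt{-p_2z}$ this is Bessel's equation of order $\varrho$. Its Galois group is $SL_2$ unless $2\varrho$ is an odd integer \cite{Kol}.

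(b) Suppose that $w\cdot\nu_-\neq0$. The exponents at $z=0$ are $-1,0,1$, so the local monodromy is unipotent. If it were trivial, there would be a solution $\nu_-/z+\xi_0+O(z)$, and then $p\times\xi_0+w\times\nu_-=0$. The dot product of this equation with $p$ gives $w\cdot\nu_-=0$. Thus the identity component of the Galois group contains a unipotent element different from $1$.

If $w\cdot w\ne0$, it also contains the exponential torus at infinity \cite{PS}. This is impossible, since in $SO(3,\Cset)$ such an element does not commute with a nontrivial torus. So $w\cdot w=0$, and $p\cdot w=0$ by (a). A null vector orthogonal to $p$ is a multiple of $\nu_+$ or $\nu_-$, and the second case is excluded.
\end{proof}

The next proposition contains the conditions on which the classification rests.

\begin{Proposition}\label{pr3.5}
Suppose that $H(c)$ is classically integrable.
\begin{enumerate}[\rm(a)]
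\item Every five-element set $R\subset I$ with $\Phi(R)\neq0$ is exceptional.
\item If $R\subset I$ is exceptional and $y\in I\setminus R$, then $y$ is a twin of an element of $R$.
\end{enumerate}
\end{Proposition}

\begin{proof}
Let $\Delta(Q)\ne0$, and replace $c$ by an equivalent array balanced on $Q$. We use two kinds of solutions of \eqref{2.3}. In the first, all spins outside $Q$ vanish, so $Y_0=0$. In the second, there is one more nonzero spin $S_x=-2Y_0$, and $c_{lx}=\frac12(a_1+a_2+a_3)$ for all $l\in Q$. In both cases \eqref{2.4} gives
\begin{equation}\label{3.10}
B_l\equiv\sum_i\chi_i(l)a_iY_i\pmod{S_l},\qquad l\in Q,
\end{equation}
and \eqref{2.3} reduces to
\begin{equation}\label{3.11}
\dot Y_0=0,\qquad\dot Y_i=a_i\,Y_i\times Y_0+d_i\,Y_j\times Y_k.
\end{equation}
Choose $\mu_i$ with $\mu_i^2=d_i/D$ and $\mu_1\mu_2\mu_3=-1/D$, so that $d_i\mu_j\mu_k=-\mu_i$. Put $Y_i=\mu_iT_i$ and $r_i=\mu_i\be_i$. For an index $y$ whose spin vanishes, we obtain
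\begin{equation}\label{3.12}
\dot T_i=a_i\,T_i\times Y_0-T_j\times T_k,\qquad B_y=\be Y_0+\sum_ir_iT_i,\qquad r\cdot r=-\rho^2,
\end{equation}
where $r=(r_1,r_2,r_3)$, and $\be=\be_0-2c_{xy}$ in the second case. Let $e_1,e_2,e_3$ be the standard basis of $\Cset^3$.

\smallskip\noindent\emph{Step 1: either $r=0$ or $\rho$ is an odd integer.}
For $Y_0=0$, equations \eqref{3.12} are Nahm's equations. For any $\nu$ with $\nu\cdot\nu=0$, they have the solution
\[
T_i=\frac{e_i}{t}+t\,\nu_i\,\nu,\qquad T_1\cdot(T_2\times T_3)=t^{-3}.
\]
Indeed, the term $\nu_3\,e_2\times\nu+\nu_2\,\nu\times e_3$ in $T_2\times T_3$ equals $-\nu_1\nu$, and the other equations follow by cyclic symmetry. If $r\neq0$, choose $\nu$ with $r\cdot\nu\ne0$. In the variable $z=t^2/2$, equation \eqref{3.7} becomes
\[
\frac{d\xi}{dz}=\Big(\frac r{2z}+(r\cdot\nu)\nu\Big)\times\xi .
\]
Lemma~\ref{le3.3} and Lemma~\ref{le3.4}(a), with $\varrho=\rho/2$, show that $\rho$ is an odd integer.

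\smallskip\noindent\emph{Step 2: proof of {\rm(a)}.}
For $y\in R$ with $\Delta(R\setminus\{y\})\neq0$, let $\rho_y$ be the exponent of $y$ relative to $R\setminus\{y\}$. Since $\Phi(R)\ne0$, formula \eqref{3.3} shows that $\rho_y^2\ne1$. Dividing \eqref{3.1} by its left-hand side and using \eqref{3.3}, we get the sum rule
\begin{equation}\label{3.13}
\sum_y\frac2{1-\rho_y^2}=1,
\end{equation}
where the sum is over these indices $y$. A term in which $\rho_y$ is an odd integer is negative. By Step~1, we must have $r=0$ for some $y$. Then $R$ is exceptional with apex $y$.

\smallskip\noindent\emph{Step 3: reduction of {\rm(b)} to the case $\rho^2=1$.}
Among the five-element subsets of $R\cup\{y\}$, take one for which $|\Phi|$ is largest. It is exceptional by (a). Suppose that we have shown that the omitted index is a twin of one of its elements. By \eqref{3.4} and \eqref{3.5}, the set $R$ cannot contain both twins. So $y$ is one of them, and (b) follows.

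We may therefore assume that $|\Phi(R)|$ is itself largest. Write $R=Q\cup\{x\}$, where $x$ is the apex, and consider the exponent $\rho$ of $y$ relative to $Q$. By \eqref{3.3} we have $|1-\rho^2|\le1$. Step~1 now gives $r=0$ or $\rho^2=1$. If $r=0$, then $y$ is a twin of $x$.

\smallskip\noindent\emph{Step 4: the case $\rho^2=1$.}
After an equivalence, $c_{lx}=\frac12(a_1+a_2+a_3)$ for $l\in Q$. This normalization is preserved by the further equivalence with $\la_l=s/2$ for $l\in Q$ and $\la_x=s$. It replaces every $a_i$ by $a_i+s$ and $\be$ by $\be-s$, and it does not change $r$.

Fix $k$, and choose $s$ so that afterwards $a_ia_j=0$. There are two such choices, which differ by $d_k\ne0$. For each of them, substitution in \eqref{3.12} shows that
\[
Y_0=e_k,\qquad T_i=\frac{e_i}t-a_je_j,\qquad T_j=\frac{e_j}t+a_ie_i,\qquad T_k=\frac{e_k}t
\]
is a solution, with $T_1\cdot(T_2\times T_3)=t^{-3}$. Along it,
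\[
B_y=\frac rt+w,\qquad w=\be e_k+A(r\times e_k),\qquad A=\operatorname{diag}(a_1,a_2,a_3).
\]
Let $\nu=\nu_-$ and $\nu_+$ be nonzero vectors with $r\times\nu_\pm=\pm\nu_\pm$. They are null, and $\nu_+\cdot\nu\ne0$. We have
\[
w\cdot\nu=e_k\cdot\eta,\qquad\text{where}\quad\eta=\be\nu-r\times A\nu,
\]
and $\eta$ does not depend on $s$.

Suppose that $e_k\cdot\eta\neq0$. By Lemmas~\ref{le3.3} and~\ref{le3.4}(b), the two vectors $w$ are multiples of $\nu_+$. They have the same dot product with $\nu$, so they are equal. But their difference is $\pm d_k(r\times e_k-e_k)$, whose $k$th component is nonzero. This contradiction holds for each $k$, so $\eta=0$. Thus
\begin{equation}\label{3.14}
r\times\nu=-\nu,\qquad r\times A\nu=\be\nu .
\end{equation}

The dot product of the second equation with $\nu$ gives $\nu\cdot A\nu=0$. Together with $\nu\cdot\nu=0$, this shows that $(\nu_i^2)$ is proportional to $(d_i)$. After rescaling $\nu$, we have $\nu_i=\chi_i(l)\mu_i$ for some $l\in Q$. Put $b_i=\chi_i(l)\be_i$. Since $d_i\mu_j\mu_k=-\mu_i$, the $i$th components of \eqref{3.14} read
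\[
b_j-b_k=a_j-a_k,\qquad b_ka_j-b_ja_k=\be(a_j-a_k).
\]
Hence $b_i=a_i+\be$ for all $i$, and
\[
B_y=\be Y_0+\sum_i\chi_i(l)(a_i+\be)Y_i=2\be S_l+\sum_i\chi_i(l)a_iY_i .
\]
By \eqref{3.10}, $B_y\equiv B_l$ modulo $S_l$, as linear forms in the spins $S_m$, $m\in R$. The only linear relation among these spins is that their sum is zero. So $c_{ym}-c_{lm}$ is independent of $m\in R\setminus\{l\}$, and $y$ is a twin of $l$.
\end{proof}

\section{Classification of the integrable Hamiltonians}\label{se4}

We can now state the main theorem.

\begin{Theorem}\label{th4.1}
For $n\ge2$ and complex couplings $c=(c_{ij})$, the following conditions are equivalent.
\begin{enumerate}[\rm(a)]
\item $H(c)$ is classically integrable.
\item $H(c)$ is quantum integrable.
\item $c$ is admissible.
\end{enumerate}
If they hold, the integrals can be chosen to be polynomials of degree at most four. For the exceptional coupling \eqref{1.4a}, in the notation \eqref{2.4}--\eqref{2.5}, the additional integral is
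\begin{equation}\label{4.1}
F=\frac{(Y_0\cdot Y_1)^2}{d_1}+\frac{(Y_0\cdot Y_2)^2}{d_2}+\frac{(Y_0\cdot Y_3)^2}{d_3}-\frac{(Y_0\cdot Y_0)(Y_1\cdot Y_1)}{d_1},
\end{equation}
both classically and in $\cU$.
\end{Theorem}

\begin{proof}
(a)$\Rightarrow$(c). We show by induction on $n$ that properties (a) and (b) of Proposition~\ref{pr3.5} imply admissibility. Every coupling of two spins is a Gaudin coupling. The two properties pass to restrictions of $c$, so by \eqref{2.2} we may assume that $n\geq3$ and that $c$ has no cluster. If $\Phi$ vanishes on all five-element subsets of $I$, then $c$ is a Gaudin coupling by Lemmas~\ref{le3.1} and~\ref{le3.2}.

Otherwise there is an exceptional set $R\subset I$, and it remains to prove that $R=I$. Assign each $y\notin R$ to an element of $R$ of which it is a twin. This partitions $I$ into five classes $C_l\ni l$, $l\in R$. After an equivalence, $c_{ym}=c_{lm}$ for all $y\in C_l$ and $m\in R\setminus\{l\}$. We claim that
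\begin{equation}\label{4.2}
c_{yy'}=c_{ll'}\qquad\text{for }y\in C_l,\ y'\in C_{l'},\ l\ne l'.
\end{equation}
We may assume that $y,y'\notin R$. The set $R'=(R\setminus\{l\})\cup\{y\}$ has the same couplings as $R$, so it is exceptional. Thus $y'$ is a twin of some $m\in R'$. If $m\ne l'$, then $c_{l'm'}-c_{mm'}$ is independent of $m'\in R'\setminus\{y,l',m\}$. This set has at least two elements, which contradicts \eqref{3.4} and \eqref{3.5}. Hence $m=l'$, and $c_{y'y}=c_{l'y}=c_{ll'}$. This proves \eqref{4.2}.

Suppose that some $C_l$ has two or more elements. By \eqref{4.2}, for $y,y'\in C_l$ the difference $c_{ym}-c_{y'm}$ is independent of $m\notin C_l$. This remains true for the original array, in which $c_{0i}=0$. Therefore, whichever of the sets $C_l$ and $I\setminus C_l$ does not contain $0$ is a cluster. This is a contradiction, so $R=I$, $n=4$, and $c$ is an exceptional coupling.

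\smallskip
(b)$\Rightarrow$(a). Let $\mathcal C\subset\cU$ be the commutative algebra generated by the integrals. The symbols of its elements span a Poisson commutative algebra of first integrals of $H(c)$. Its filtered pieces have the same dimensions as those of $\mathcal C$, so they grow at least like a constant times $m^{2n}$ in degree $m$. A subalgebra of transcendence degree $q$ in a polynomial ring restricts injectively to a suitable affine subspace of dimension $q$, so it grows at most like a constant times $m^q$. Thus the symbols contain $2n$ algebraically independent elements.

\smallskip
(c)$\Rightarrow$(b). We construct $2n-1$ commuting elements of $\cU^G$, of degree at most four, which commute with $H(c)$, have algebraically independent symbols, and include $S_i\cdot S_i$ for all $i\in I$. Adding one component of $S_0$ then gives the required $2n$ elements.

\emph{Gaudin couplings.} The elements $G_i=\sum_{j\ne i}S_i\cdot S_j/(\al_i-\al_j)$ commute \cite{Gau}. Their span contains $H(c)=\sum\zeta_iG_i$ and $\sum_{i<j}S_i\cdot S_j=\sum\al_iG_i$, and $\sum G_i=0$. The symbols of $G_2,\dots,G_n$ and of the $n$ Casimir elements are independent, because the part of $G_i$ of lowest degree in $S_2,\dots,S_n$ is a nonzero multiple of $S_1\cdot S_i$.

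\emph{Substitution.} In \eqref{2.2}, take the union of the families for $c'$ and $c''$. They share the element $S_C\cdot S_C$, so there are $(2|C|-1)+(2(n-|C|+1)-1)-1=2n-1$ elements. They commute, because invariant elements supported on $C$ commute with $S_C$. The symbols of the first family other than $S_C\cdot S_C$ are algebraically independent over the components of $S_C$, by rotation invariance. Hence all the symbols are independent.

\emph{Exceptional couplings.} By Section~\ref{ss2.2} it is enough to treat \eqref{1.4a}. Put
\[
n_m=Y_m\cdot Y_m,\quad\sigma_i=Y_0\cdot Y_i,\quad\tau_i=Y_0\cdot(Y_j\times Y_k),\quad\tau=Y_1\cdot(Y_2\times Y_3).
\]
Classically, $\tau$ and the $\tau_i$ are linear combinations of the four triple products of three distinct spins. We define them in $\cU$ by the same combinations. Up to central elements of $\cU^G$, the Hamiltonian is $h=\sum_ia_in_i$, and its classical flow is \eqref{3.11}. Consequently,
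\begin{equation}\label{4.3}
[n_i,h]=2d_i\tau,\qquad[\sigma_i,h]=d_i\tau_i .
\end{equation}
For Poisson brackets this is immediate from \eqref{3.11}. It then holds in $\cU$, since $[S_1\cdot S_2,S_1\cdot S_3]=S_1\cdot(S_2\times S_3)$ without lower terms. As $n_0$ is central in $\cU^G$,
\[
[F,h]=\Xi,\qquad\Xi=\sum_i(\sigma_i\tau_i+\tau_i\sigma_i)-2n_0\tau .
\]

We show that $\Xi=0$. For commuting vectors, Cramer's rule gives $\tau Y_0=\sum_i\tau_iY_i$, so the symbol of $\Xi$ in degree five vanishes. The antiautomorphism $S_l\mapsto-S_l$ changes the sign of $\Xi$, so the leading symbol of $\Xi$ has odd degree. There are no invariants of degree one, and the cubic invariants are spanned by $\tau,\tau_1,\tau_2,\tau_3$. Hence $\Xi$ is a linear combination of these four elements. It is fixed by the Klein group, so $\Xi=\kappa\tau$ for a constant $\kappa$.

Consider the two-dimensional space of invariant vectors in $(\Cset^2)^{\otimes4}$. It is preserved by the $\tau_i$ and annihilated by $n_0$ and the $\sigma_i$, so it is annihilated by $\Xi$. On this space, $n_1$ and $n_2$ are nonconstant affine functions of the transpositions $(14)$ and $(24)$, which do not commute. By \eqref{4.3} with $h=n_2$, we have $[n_1,n_2]=2\tau$. So $\tau$ acts nontrivially, and $\kappa=0$.

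It remains to check independence. The four Casimir elements together with $n_0$, $h$ and $F$ span the same space as
\[
n_1+n_2+n_3,\qquad h,\qquad Y_j\cdot Y_k+\sigma_i\ \ (i=1,2,3),\qquad n_0,\qquad F.
\]
Take the parts of lowest degree in $Y_0$ of their symbols. The first five are independent functions of $Y_1,Y_2,Y_3$. The last two are quadratic forms in $Y_0$, and they are not proportional for generic $Y_1,Y_2,Y_3$. So all seven are independent.
\end{proof}

When all the nonzero couplings are equal, we can fix the spin lengths arbitrarily. For $s_1,\dots,s_n\in\Cset$ let $\cO=\{S_i\cdot S_i=s_i^2,\ 1\le i\le n\}$.

\begin{Theorem}\label{th4.2}
Let $c$ be the adjacency matrix of a graph on $n$ vertices, and let $s_1,\dots,s_n\in\Cset$ be arbitrary. Then $H(c)$ has $n$ algebraically independent commuting rational first integrals on $\cO$ if and only if the graph has no induced path on four vertices.
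\end{Theorem}

\begin{proof}
The sufficiency is known \cite{SS}. By Seinsche's theorem, the vertex set can be split recursively into two parts joined by all edges or by none. The functions $S_C\cdot S_C$, for the $n-1$ sets $C$ that get split, and one component of $S_0$ are commuting integrals. They are independent on $\cO$, because a generic vector is a sum of two vectors of any prescribed lengths.

For the converse, filter $\Cset[\cO]$ by degree. The associated graded ring is the coordinate ring of the product of the null cones $S_i\cdot S_i=0$. It is a domain, so every nonzero rational function on $\cO$ has a leading form, and leading forms of commuting functions commute.

Let $L$ be the field generated by $n$ independent commuting integrals, and let $L^0$ be the field generated by the leading forms of its elements. Functions whose leading forms are algebraically independent over $L^0$ are algebraically independent over $L$. Comparing transcendence degrees, we find that $L^0$ has transcendence degree at least $n$. This is a form of Ziglin's lemma.

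The null cone is the quotient of the symplectic plane $(\Cset^2,\langle\cdot,\cdot\rangle)$ by $\pm1$, and $S_i\cdot S_j$ pulls back to a constant multiple of $\langle\psi_i,\psi_j\rangle^2$. After rescaling time, we conclude that the Hamiltonian system
\begin{equation}\label{4.4}
\dot\psi_i=\sum_{j\ne i}c_{ij}\langle\psi_i,\psi_j\rangle\psi_j,\qquad\psi_i\in\Cset^2,
\end{equation}
has $n$ independent commuting rational integrals. Here $\langle u,v\rangle=u_1v_2-u_2v_1$.

Suppose that $1,2,3,4$ is an induced path. With $z=e^t$, the system \eqref{4.4} has the solution
\[
\psi_1=\Big(-1,\frac{1-z^2}2\Big),\quad\psi_2=(0,z),\quad\psi_3=\sqrt{-1}\,\Big(1,\frac{1+z^2}2\Big),\quad\psi_l=0\ \ (l\ge4).
\]
The variation $\xi=\delta\psi_4$ satisfies $\dot\xi=\langle\xi,\psi_3\rangle\psi_3$. We have $\langle\psi_3,\dot\psi_3\rangle=-z^2$ and $\ddot\psi_3=2\dot\psi_3$. So this equation is equivalent to $\ddot u=2\dot u-z^2u$ for $u=\langle\xi,\psi_3\rangle$. The function $u/z$ then satisfies Bessel's equation of order one in $z$, whose Galois group is $SL_2$ \cite{Kol}. This contradicts the Morales-Ramis theorem.
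\end{proof}

\begin{Remark}
The proof of the implication (a)$\Rightarrow$(c) in Theorem~\ref{th4.1} uses integrability only through \eqref{3.8}. It therefore applies to noncommutative integrability as well. It also applies to a single leaf $\cO$ when $s_1^2,\dots,s_n^2$ are algebraically independent over $\Qset(c)$. Indeed, the function field of such a leaf over $\Qset(c,s_1^2,\dots,s_n^2)$ is $\Qset(c)(S_1,\dots,S_n)$, and forming the field of first integrals commutes with extension of constants. Thus a coupling that is not admissible gives a nonintegrable system for almost all spin lengths. For special lengths, we have settled only the case covered by Theorem~\ref{th4.2}.
\end{Remark}

\begin{Remark}
Take $n=4$, $\kappa_l>0$ and distinct real numbers $a_1,a_2,a_3$ in the representation \eqref{2.1}. The operators
\[
\sum_{l<m}L_{l,m},\qquad a_1(L_{1,4}+L_{2,3})+a_2(L_{2,4}+L_{1,3})+a_3(L_{3,4}+L_{1,2})
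\]
and the fourth-order operator \eqref{4.1} commute. They preserve the polynomials of degree at most $m$ on the tetrahedron for every $m$, and they are self-adjoint with respect to the Dirichlet distribution. Hence they have a common eigenbasis of orthogonal polynomials in three variables. Since $\phi\ne0$ for this coupling, the second operator belongs to no Gaudin subalgebra and to no limit of such subalgebras. The symmetry algebra of the generic superintegrable system on the $3$-sphere therefore contains a commutative family that lies outside the Gaudin and Jucys-Murphy families considered in \cite{I2}.
\end{Remark}

\begin{thebibliography}{99}

\bibitem{AvM} M.~Adler and P.~van Moerbeke, \emph{The algebraic integrability of geodesic flow on $SO(4)$}, Invent. Math. 67 (1982), 297--331.

\bibitem{AFV} L.~Aguirre, G.~Felder and A.~P.~Veselov, \emph{Gaudin subalgebras and stable rational curves}, Compos. Math. 147 (2011), 1463--1478.

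\bibitem{AZ} M.~Ayoul and N.~T.~Zung, \emph{Galoisian obstructions to non-Hamiltonian integrability}, C. R. Math. Acad. Sci. Paris 348 (2010), 1323--1326.

\bibitem{Bo} O.~I.~Bogoyavlensky, \emph{Integrable Euler equations on $SO(4)$ and their physical applications}, Comm. Math. Phys. 93 (1984), 417--436.

\bibitem{En} T.~Enkosky, \emph{Enumerative and algebraic aspects of slope varieties}, Ph.D. thesis, University of Kansas, 2011.

\bibitem{Gal} T.~Gallai, \emph{Transitiv orientierbare Graphen}, Acta Math. Acad. Sci. Hungar. 18 (1967), 25--66.

\bibitem{Gau} M.~Gaudin, \emph{Diagonalisation d'une classe d'hamiltoniens de spin}, J. Physique 37 (1976), 1087--1098.

\bibitem{Ha} L.~Haine, \emph{The algebraic complete integrability of geodesic flow on $SO(N)$}, Comm. Math. Phys. 94 (1984), 271--287.

\bibitem{I1} P.~Iliev, \emph{Symmetry algebra for the generic superintegrable system on the sphere}, J. High Energy Phys. 2018, no.~2, 044.

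\bibitem{I2} P.~Iliev, \emph{Gaudin model for the multinomial distribution}, Ann. Henri Poincar\'e 25 (2024).

\bibitem{I3} P.~Iliev, \emph{Gaudin models for some classical multivariate distributions}, arXiv:2608.18930.

\bibitem{IX} P.~Iliev and Y.~Xu, \emph{Hahn polynomials on polyhedra and quantum integrability}, Adv. Math. 364 (2020), 107032.

\bibitem{Kol} E.~R.~Kolchin, \emph{Algebraic groups and algebraic dependence}, Amer. J. Math. 90 (1968), 1151--1164.

\bibitem{MP} A.~J.~Maciejewski and M.~Przybylska, \emph{Darboux points and integrability of Hamiltonian systems with homogeneous polynomial potential}, J. Math. Phys. 46 (2005), 062901.

\bibitem{Ma} J.~L.~Martin, \emph{The slopes determined by $n$ points in the plane}, Duke Math. J. 131 (2006), 119--165.

\bibitem{Mo} J.~J.~Morales-Ruiz, \emph{Differential Galois theory and non-integrability of Hamiltonian systems}, Progr. Math. 179, Birkh\"auser, 1999.

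\bibitem{MR} J.~J.~Morales-Ruiz and J.-P.~Ramis, \emph{Galoisian obstructions to integrability of Hamiltonian systems}, Methods Appl. Anal. 8 (2001), 33--95.

\bibitem{PS} M.~van der Put and M.~F.~Singer, \emph{Galois theory of linear differential equations}, Grundlehren Math. Wiss. 328, Springer, 2003.

\bibitem{Se} D.~Seinsche, \emph{On a property of the class of $n$-colorable graphs}, J. Combin. Theory Ser. B 16 (1974), 191--193.

\bibitem{SS} R.~Steinigeweg and H.-J.~Schmidt, \emph{Heisenberg-integrable spin systems}, Math. Phys. Anal. Geom. 12 (2009), 19--45.

\end{thebibliography}

\end{document}
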